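\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Om}{\Omega}
\newcommand{\BOm}{\overline{\Omega}}
\newcommand{\lB}{{\bar B}}
\newcommand{\ep}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Div}{div}
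\DeclareMathOperator{\curl}{curl}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Relaxation with square-integrable current]{Obstructions to topological relaxation\\ with square-integrable current}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Om\subset\RR^3$ be any smooth bounded domain. We prove that every divergence-free field on~$\Om$ with an elliptic periodic orbit is a $C^\infty$ limit of fields whose orbits cannot be mapped, by any homeomorphism, onto those of a weak magnetohydrostatic equilibrium with locally square-integrable current. If the equivalence is required to be H\"older continuous, or to have any other prescribed modulus of continuity, the obstruction is generic, and the current fails to be in~$L^2$ near every elliptic orbit. No boundary condition is imposed on the equilibrium. This extends the genericity theorem of Enciso and Peralta-Salas, which concerns smooth equilibria and smooth equivalences on analytic axisymmetric domains. The proof inserts into the field a thin ergodic flux tube, on which any such equilibrium has to be analytic, but whose dynamics has no analytic model.
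\end{abstract}

\maketitle

\section{Introduction}

A magnetic field that is frozen into a viscous, perfectly conducting plasma can lose energy, but it cannot change the topology of its lines. Arnold and Moffatt proposed to use this process to produce solutions of the magnetohydrostatic (MHS) equations
\begin{equation}\label{E.MHS}
\curl\lB\times\lB=\nabla P\,,\qquad \Div\lB=0
\end{equation}
with the topology of a given field~$B_0$; see~\cite{AKh,Moffatt,BFV}. Parker~\cite{Parker} argued that for most~$B_0$ the relaxed state cannot be regular, because its electric current $\curl\lB$ becomes singular.

The first generic obstruction for braided fields is due to Enciso and Peralta-Salas~\cite{EP}. On an axisymmetric toroidal domain with analytic boundary, they found a locally generic set of fields that no smooth diffeomorphism of the domain transforms into a smooth equilibrium. Earlier obstructions, which never occur in braided fields, came from Reeb components and plugs~\cite{CV,PRT}. In the opposite direction, Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite{EPP} showed by convex integration that every smooth divergence-free field on the 3-torus is conjugate, through a volume-preserving H\"older homeomorphism, to a H\"older continuous weak equilibrium. Their method also applies to toroidal domains.

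These results leave open how singular the relaxed state of a typical field has to be. For instance, \cite{EP} does not exclude equilibria with continuous current, and there is a structural reason for this. The argument there needs all first integrals to be constant, while a field with a Cantor family of KAM tori has many continuous ones. In this paper we obtain obstructions for all equilibria whose current is locally square integrable, that is, for which the Ohmic integral $\int|\curl\lB|^2\,dx$ is locally finite, and for equivalences that need not be differentiable.

\subsection{Weak equilibria and their field lines}

A \emph{weak equilibrium} on an open set $V\subset\RR^3$ is a field $\lB\in L^2_\loc(V,\RR^3)$ such that
\[
\Div\lB=0\,,\qquad \Div(\lB\otimes\lB)=\nabla p
\]
for some distribution~$p$ on~$V$. For smooth fields this is~\eqref{E.MHS} with $p=P+\frac12|\lB|^2$. A \emph{flow of~$\lB$} is a continuous flow $\psi:\RR\times V\to V$ that preserves volume and satisfies, for almost every $x\in V$,
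\begin{equation}\label{E.flow}
\psi^t(x)=x+\int_0^t\lB(\psi^s(x))\,ds\qquad\text{for all }t\in\RR\,.
\end{equation}
This includes the notion of flow used in~\cite{EPP}. We do not assume that $\lB$ is bounded, or that its integral curves are unique.

Let $\Om\subset\RR^3$ be a bounded domain with smooth boundary. We denote by~$\cX$ the Fr\'echet space of divergence-free fields in $C^\infty(\BOm,\RR^3)$ that are tangent to~$\pd\Om$. Take $B_0\in\cX$ and an open set $U\subset\Om$ invariant under its flow~$\phi^t$. We say that $B_0$ is \emph{topologically equivalent} on~$U$ to a weak equilibrium~$\lB$ on~$V$ if there are a flow~$\psi$ of~$\lB$ and a homeomorphism $X:U\to V$ that maps each orbit of~$\phi$ onto an orbit of~$\psi$. When $U$ is not mentioned, $U=\Om$.

The map~$X$ need not preserve volume or time, so compressible relaxation is allowed. The set~$V$ is arbitrary, so the boundary of the plasma is free to move.

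Let $\omega:[0,\infty)\to[0,\infty)$ be continuous and increasing, with $\omega(0)=0$. We call the equivalence an \emph{$\omega$-equivalence} if $X$, $X^{-1}$ and~$\psi$ admit a multiple of~$\omega$ as a modulus of continuity on each compact subset of their domains. The single choice
\[
\omega_0(t):=1/\log(e+1/t)
\]
covers all H\"older exponents. In particular, it covers every bi-H\"older conjugacy $\psi^t=X\circ\phi^t\circ X^{-1}$.

\subsection{Obstructions at low regularity}

A periodic orbit $\Gamma\subset\Om$ is \emph{elliptic} if the eigenvalues of its linearized Poincar\'e map are not real. The typical example is the magnetic axis of a twisted flux tube. The fields with at least one elliptic orbit form a nonempty open set $\cE\subset\cX$. Our main result is the following:

\begin{theorem}\label{T.main}
Let $\Om\subset\RR^3$ be any bounded domain with smooth boundary.
\begin{enumerate}
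\item[(i)] There is a dense subset of~$\cE$ whose elements are not topologically equivalent to any weak equilibrium~$\lB$ with $\curl\lB\in L^2_\loc$.
\item[(ii)] For each modulus~$\omega$ there is a residual set $\cR_\omega\subset\cX$ with the following property. Suppose that $B_0\in\cR_\omega$ is $\omega$-equivalent to a weak equilibrium~$\lB$ on an invariant open set~$U$, and let $\Gamma\subset U$ be any elliptic orbit of~$B_0$. Then $\curl\lB$ is not square integrable in any neighborhood of~$X(\Gamma)$.
\end{enumerate}
In particular, a generic field in~$\cE$ is not $\omega$-equivalent to any weak equilibrium with locally square-integrable current.
\end{theorem}

\begin{remark}
In the setting of~\cite{EP}, the braided fields form an open set $\cB\subset\cX$. We show in Appendix~\ref{A.elliptic} that $\cE\cap\cB$ is open and dense in~$\cB$ for the $C^1$ topology. The open set used in~\cite{EP} consists of the fields whose Poincar\'e map lies in the Newhouse domain. Since the unfolding of a homoclinic tangency creates elliptic points~\cite{Newhouse,Duarte}, $\cE$ is $C^\infty$-dense in that set. Thus Theorem~\ref{T.main} contains the genericity assertions of~\cite[Theorems~1.1 and~C.2]{EP}.
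\end{remark}

\begin{remark}
By~\cite{EPP}, some regularity assumption on~$\lB$ is necessary. Part~(ii) also constrains the location of the singularities. One cannot confine them to a closed set, such as a union of current sheets, unless this set meets the image of every elliptic orbit.
\end{remark}

\begin{remark}
The strongest statement one could hope for is that the fields in~(i) are residual in all of~$\cX$, and we do not prove this. For arbitrary homeomorphisms we only get density, and we say nothing about fields outside the closure of~$\cE$. We also do not know whether the exponent~$2$ is optimal.
\end{remark}

The theorem has the following consequence for relaxation processes, regardless of the evolution equation that drives them:

\begin{corollary}\label{C.relax}
Let $B_0\in\cE\cap\cR_{\omega_0}$, and let $X_n$ be volume-preserving diffeomorphisms of~$\BOm$. Suppose that the fields $B_n:=(X_n)_*B_0$ are bounded in~$L^2(\Om)$, and that $\int_\Om(B_n\cdot\nabla B_n)\cdot\xi\,dx\to0$ for every divergence-free $\xi\in C^\infty_c(\Om,\RR^3)$. Then, for every $\gamma\in(0,1)$,
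\[
\|\curl B_n\|_{L^2}+\|X_n\|_{C^\gamma}+\|X_n^{-1}\|_{C^\gamma}\to\infty\,.
\]
\end{corollary}

The proof shares with~\cite{EP} the plan of forcing the equilibrium to be a Beltrami field and then contradicting its analyticity, but it implements both steps differently. For the first step we go back to Arnold's observation that ergodic equilibria are Beltrami fields~\cite{AKh}, which survives at low regularity thanks to the DiPerna--Lions theory~\cite{DL}. As pointed out in~\cite{EP}, ergodicity is not generic. We only need it inside a thin tube and for a dense set of fields, since genericity can then be recovered by compactness. We construct these tubes with the Anosov--Katok method~\cite{AK,FK}.

For the second step we cannot count periodic orbits as in~\cite{EP}, because the interior of our tubes contains only one. Instead, we combine an area bound for free disks, due to Avila, Fayad, Le Calvez, Xu and Zhang~\cite{AFLXZ}, with Markov's inequality. This gives a speed limit for analytic maps, which smooth maps can exceed.

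In Section~\ref{S.outline} we derive Theorem~\ref{T.main} and Corollary~\ref{C.relax} from three auxiliary results. These concern disk maps, their insertion into a field, and ergodic weak equilibria, and they are proved in Sections~\ref{S.maps}, \ref{S.insert} and~\ref{S.rigidity}, respectively. Appendix~\ref{A.elliptic} deals with elliptic orbits of braided fields.

\section{Proof of the main theorem}\label{S.outline}

We will use without further mention that a divergence-free field in $L^2_\loc$ whose curl is in $L^2_\loc$ belongs to $H^1_\loc$, with the corresponding interior estimate.

\subsection{Obstructing maps and obstructing tubes}

Let $D\subset\RR^2$ be the closed disk of area~$1$ centered at the origin. We use the coordinates $(s,y)\in\RR/\ZZ\times(0,1]$, where $2\pi s$ is the polar angle and $y=\pi|z|^2$, so the area measure is $ds\,dy$. We set
\[
D_r:=\{\pi|z|^2<r\}\,,\qquad A:=D_1\setminus\{0\}\,,\qquad R_\alpha(s,y):=(s+\alpha,y)\,.
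\]
Let $\cH$ be the group of area-preserving smooth diffeomorphisms of~$D$ with compact support in~$A$, and let
\[
\cA:=\overline{\{k\circ R_\alpha\circ k^{-1}:k\in\cH,\ \alpha\in\RR/\ZZ\}}\,,
\]
where the closure is taken in the group of $C^\infty$ diffeomorphisms of~$D$. This is a Baire space. Each $F\in\cA$ preserves area, fixes the origin, and agrees to infinite order along~$\pd D$ with a rotation~$R_{\alpha(F)}$. The angle $\alpha(F)$ depends continuously on~$F$.

We say that $F\in\cA$ is \emph{obstructing} if it has the following two properties:
\begin{enumerate}
\item[(O1)] Every finite $F$-invariant Borel measure on~$A$ is a multiple of the area.
\item[(O2)] There is no homeomorphism~$h$ from a neighborhood of~$0$ onto an open subset of~$\RR^2$ such that $h\circ F\circ h^{-1}$ is real analytic near~$h(0)$ and $|h(E)|\leq C|E|$ for some constant~$C$ and all Borel sets~$E$.
\end{enumerate}

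\begin{theorem}\label{T.maps}
The obstructing maps contain a residual subset of~$\cA$.
\end{theorem}

Maps with property~(O1) were constructed by Fayad and Katok~\cite{FK}. Property~(O2) requires a separate argument, because analytic maps with a minimal number of ergodic measures do exist, by work of Delaporte~\cite{Delaporte} building on that of Berger~\cite{Berger}.

An \emph{obstructing tube} of $B_0\in\cX$ is a compact invariant solid torus $T\subset\Om$ with a global transverse disk, which can be identified with~$D$ so that the first return map is obstructing. Such tubes can be created near any elliptic orbit:

\begin{proposition}\label{P.insert}
If $B_0\in\cX$ has an elliptic orbit in an open set $W\subset\Om$, then $B_0$ is a limit in~$\cX$ of fields that have an obstructing tube contained in~$W$.
\end{proposition}

\subsection{An obstructing tube cannot relax}

The only place where we use the MHS equations is the following rigidity result:

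\begin{theorem}\label{T.rigidity}
Let $\lB$ be a weak equilibrium on a bounded open set~$V$, with a flow~$\psi$ that is ergodic with respect to the volume. If $\curl\lB\in L^2_\loc(V)$, then $\curl\lB=\lambda\lB$ for a constant $\lambda\in\RR$. In particular, $\lB$ is analytic and $\psi$ is its classical flow.
\end{theorem}

Together with the definition of an obstructing map, it yields the basic obstruction:

\begin{proposition}\label{P.tube}
Let $T$ be an obstructing tube of~$B_0$ and let $X:T\to\RR^3$ be continuous and injective. Let $\psi$ be a continuous flow on~$X(T)$ without fixed points, each of whose orbits is contained in the image of an orbit of~$B_0$. If the restriction of~$\psi$ to the open set $V:=X(\operatorname{int}T)$ is a flow of a weak equilibrium~$\lB$, then $\curl\lB\notin L^2_\loc(V)$.
\end{proposition}

\begin{proof}
Let $F:D\to D$ be the return map of the tube. We identify the universal cover of~$T$ with $D\times\RR$, so that the orbits of~$B_0$ lift to the lines $\{z\}\times\RR$ and the section lifts to $D\times\ZZ$. Now lift the flow $X^{-1}\circ\psi^t\circ X$. Along each of its trajectories the $D$-component is continuous and takes countably many values, so it is constant. A continuous flow on a line without fixed points moves each point monotonically through the whole line. As $D$ is connected, the direction of motion is the same on all the lines, and after replacing $(\lB,\psi^t)$ by $(-\lB,\psi^{-t})$ we may assume that it is that of~$B_0$. Hence the map
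\[
(z,t)\mapsto\psi^t(X(z))
\]
identifies $\psi$ with the suspension of~$F$ under a continuous roof function $\tau:D\to(0,\infty)$.

In these coordinates the volume on~$V$, being invariant, has the form $\nu\otimes dt$, where $\nu$ is a finite $F$-invariant measure on~$D_1$. We have $\nu(\{0\})=0$. Indeed, otherwise the closed orbit through~$X(0)$ would have positive volume, so it would contain a point satisfying~\eqref{E.flow}; it would then be rectifiable and have volume zero. By~(O1), $\nu$ is $c$ times the area for some $c>0$. Applying~(O1) to the restriction of the area to an invariant set, we see that $F$ is ergodic. Therefore $\psi$ is ergodic on~$V$.

Suppose that $\curl\lB\in L^2_\loc(V)$. By Theorem~\ref{T.rigidity}, $X(0)$ is a periodic point of the analytic field~$\lB$. Let $S$ be the plane through~$X(0)$ with unit normal~$e$ in the direction of~$\lB(X(0))$. The Poincar\'e map~$G$ of~$\lB$ on~$S$ is analytic near~$X(0)$. For $z\in D$ close to~$0$ there is a unique small time~$t(z)$ such that
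\[
h(z):=\psi^{t(z)}(X(z))\in S\,.
\]
The map~$h$ is continuous, and it is injective near~$0$ because $\tau$ is bounded below. Hence it is a homeomorphism onto an open subset of~$S$. The flow takes $h(z)$ to $h(F(z))$ in a time close to~$\tau(0)$, so $h\circ F=G\circ h$ near~$0$. Finally, let us compute in two ways the volume swept by~$h(E)$ in a short time. This gives
\[
c\,|E|=\int_{h(E)}\lB\cdot e\,dS\geq\tfrac12|\lB(X(0))|\,|h(E)|
\]
for Borel sets~$E$ near~$0$, which contradicts~(O2).
\end{proof}

Part~(i) of Theorem~\ref{T.main} follows at once from Propositions~\ref{P.insert} and~\ref{P.tube}.

\subsection{Compactness and conclusion of the proof}

An obstructing tube can be destroyed by an arbitrarily small perturbation. We will see, however, that the nearby fields cannot relax with uniform bounds. We need the following stability property of flows.

\begin{lemma}\label{L.stability}
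Let $\psi$ be a continuous flow on an open set~$V$ and let $I=[-t_0,t_0]$ with $t_0>0$. Let $\psi_n$ be flows of fields~$\lB_n$, defined on open sets that eventually contain each compact subset of~$V$. If $\lB_n\to\lB$ in $L^2_\loc(V)$ and $\psi_n\to\psi$ locally uniformly on $I\times V$, then $\psi$ is a flow of~$\lB$.
\end{lemma}

\begin{proof}
If $K\subset V$ is compact, the sets $\psi_n(I\times K)$ eventually lie in a fixed compact set $K'\subset V$. Hence, for $f\in C_c(V)$ and $t\in I$, we can pass to the limit in the identity $\int f\circ\psi_n^t\,dx=\int f\,dx$. This shows that $\psi$ preserves volume. For any continuous field~$Z$ we then have
\[
\limsup_{n\to\infty}\,\sup_{t\in I}\|\lB_n\circ\psi_n^t-\lB\circ\psi^t\|_{L^1(K)}\leq2\|\lB-Z\|_{L^1(K')}\,,
\]
so the left-hand side is zero. Therefore~\eqref{E.flow} passes to the limit for $t\in I$, and the group law extends it to all times.
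\end{proof}

Let $W,W'$ be finite unions of open balls with rational centers and radii, such that $\overline W\subset W'$ and $\overline{W'}\subset\Om$. Let $l,m$ be positive integers and put $I:=[-1/l,1/l]$. We denote by $\cF(W,W',l,m)$ the set of fields in~$\cX$ that have an elliptic orbit in~$W$ and are topologically equivalent, on some invariant open set containing~$\overline{W'}$, to a weak equilibrium~$\lB$, in such a way that:
\begin{enumerate}
\item[(a)] $|X|\leq m$ on~$\overline{W'}$, and both $X|_{\overline{W'}}$ and its inverse have modulus of continuity~$m\omega$.
\item[(b)] $\psi$ maps $I\times X(\overline W)$ into $X(W')$, with modulus of continuity~$m\omega$.
\item[(c)] $\max_{t\in I}|\psi^t(x)-x|\geq1/m$ for all $x\in X(\overline W)$.
\item[(d)] $\|\lB\|_{H^1(X(W'))}\leq m$.
\end{enumerate}

\begin{proposition}\label{P.nowhere}
Each set $\cF=\cF(W,W',l,m)$ is nowhere dense in~$\cX$.
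\end{proposition}

\begin{proof}
Suppose that $\overline\cF$ has nonempty interior. This interior meets~$\cF$, so by Proposition~\ref{P.insert} it contains a field~$B_*$ with an obstructing tube $T\subset W$. Take $B_n\in\cF$ converging to~$B_*$, with associated data $X_n,\psi_n,\lB_n$.

By~(a), along a subsequence, $X_n$ converges uniformly on~$\overline{W'}$ to a continuous injective map~$X$. By the stability of the topological degree, each compact subset of the open set~$X(W)$ lies in~$X_n(W)$ for large~$n$. By~(b) and~(d), we can also assume that $\psi_n\to\psi$ locally uniformly on $I\times X(W)$, and that $\lB_n\to\lB$ weakly in $H^1_\loc(X(W))$ and strongly in $L^2_\loc(X(W))$. The limit~$\lB$ is divergence-free, and $\Div(\lB\otimes\lB)$ annihilates divergence-free test fields. By de Rham's theorem, $\lB$ is a weak equilibrium.

Fix $x\in T$. The curve $c_n(t):=X_n^{-1}(\psi_n^t(X_n(x)))$ lies on an orbit of~$B_n$, and by~(a) it converges uniformly on~$I$ to $c(t):=X^{-1}(\psi^t(X(x)))$. Near any point of~$T$, the fields~$B_n$ have flow-box coordinates that converge to those of~$B_*$. An orbit meets a flow box in countably many segments, so the transverse coordinates of~$c_n$ are constant while $c_n$ stays in the box. Hence, whenever $c(t_1)\in T$, the curve~$c$ stays on the orbit of~$B_*$ through~$c(t_1)$ for $t$ near~$t_1$. Since $T$ is closed and invariant, $c(I)$ lies on the orbit of~$x$.

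Thus $\psi^t$ maps $X(T)$ into itself for $t\in I$. The local group law passes to the limit, so these maps generate a continuous flow on~$X(T)$. Its orbits lie in images of orbits of~$B_*$, and it has no fixed points by~(c). By Lemma~\ref{L.stability}, it is a flow of~$\lB$ on $X(\operatorname{int}T)$. As $\lB\in H^1_\loc$, this contradicts Proposition~\ref{P.tube}.
\end{proof}

We can now prove part~(ii) of Theorem~\ref{T.main}. Let $\cR_\omega$ be the complement of the union of the countably many sets $\overline{\cF(W,W',l,m)}$. It is residual by Proposition~\ref{P.nowhere}. Suppose that $B_0$ is $\omega$-equivalent to~$\lB$ on~$U$, and that $\curl\lB\in L^2(V')$ for an open neighborhood $V'\subset V$ of~$X(\Gamma)$, where $\Gamma\subset U$ is an elliptic orbit. Choose $W,W'$ as above, with $\Gamma\subset W$ and $\overline{W'}\subset X^{-1}(V')\cap\{B_0\neq0\}$. For $l$ large, $\psi$ maps $I\times X(\overline W)$ into~$X(W')$. By compactness, (a)--(d) then hold for $m$ large. Hence $B_0\notin\cR_\omega$, and the theorem follows.

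\begin{proof}[Proof of Corollary~\ref{C.relax}]
Suppose that the sum stays bounded along a subsequence. We can assume that $X_n^{\pm1}\to X^{\pm1}$ uniformly, where $X$ is a bi-H\"older homeomorphism of~$\BOm$, and that $B_n$ converges in $L^2_\loc(\Om)$ to a weak equilibrium $\lB\in H^1_\loc(\Om)$. By Lemma~\ref{L.stability}, $X\circ\phi^t\circ X^{-1}$ is a flow of~$\lB$. Thus $B_0$ is $\omega_0$-equivalent to~$\lB$, contrary to Theorem~\ref{T.main}.
\end{proof}

\section{Generic maps are obstructing: proof of Theorem~\ref{T.maps}}\label{S.maps}

The periodic maps $k_0R_{p/q}k_0^{-1}$, with $k_0\in\cH$ and $p,q$ coprime, are dense in~$\cA$. To prove that a subset of~$\cA$ is dense, it therefore suffices to approximate these maps.

\subsection{Invariant measures}

For completeness we prove the genericity of~(O1), following the scheme of~\cite{AK,FK}. Given $\ep>0$ and a function $f\in C_c(A)$ with zero mean and $|f|\leq1$, consider the open set
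\[
\cM(f,\ep):=\Big\{F\in\cA:\ \sup_D\Big|\frac1N\sum_{j=0}^{N-1}f\circ F^j\Big|<\ep\ \text{ for some }N\geq1\Big\}\,.
\]
Suppose that $F\in\cM(f,1/n)$ for all~$n$ and all~$f$ in a countable, uniformly dense family of such functions. Then every finite invariant measure on~$A$ annihilates the functions in~$C_c(A)$ of zero mean, so (O1) holds. Thus the following lemma shows that (O1) is generic.

\begin{lemma}\label{L.measures}
The set $\cM(f,\ep)$ is dense in~$\cA$.
\end{lemma}

\begin{proof}
After conjugating by~$k_0$ and replacing $f$ by $f\circ k_0$, we only have to approximate~$R_{p/q}$. It suffices to find $k\in\cH$ commuting with~$R_{1/q}$ such that
\begin{equation}\label{E.circle}
\max_{y}\Big|\int_0^1f(k(s,y))\,ds\Big|<\ep\,.
\end{equation}
Indeed, for irrational~$\alpha$ the Birkhoff averages of $f\circ k$ under~$R_\alpha$ converge uniformly to these integrals. Hence $kR_\alpha k^{-1}\in\cM(f,\ep)$, and this map tends to~$R_{p/q}$ as $\alpha\to p/q$.

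For each $\delta\in(0,1)$ there is an area-preserving diffeomorphism, supported in $(-1,1)^2$, that is a rotation by a right angle on $[-1+\delta,1-\delta]^2$. To see this, consider the function $E(u,v):=(u^{2j}+v^{2j})^{1/j}$, with $j$ so large that $E<1$ on the smaller square. By homogeneity all its Hamiltonian orbits have the same period, and by symmetry the flow over a quarter of the period is a right-angle rotation. It is enough to multiply this time by a cutoff function of~$E$ that equals~$1$ on the smaller square and vanishes near $\{E\geq1\}$.

Take $a>0$ such that $f$ is supported in $\{a\leq y\leq1-a\}$, and let $\bar f(y):=\int_0^1f(s,y)\,ds$. Choose a multiple~$Q$ of~$q$ so large that $Q^{-1}\sum_{j=1}^Qf\circ R_{j/Q}$ differs from~$\bar f$ by less than~$\ep/2$. Fix an integer $n>4/\ep$ and numbers $0<a_1<\dots<a_{n+1}=a$, and consider the rectangles
\[
K_i:=\Big[\frac{i-1}{nQ},\frac i{nQ}\Big]\times[a_i,1-a_i]\,,\qquad1\leq i\leq n\,.
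\]
Let $K_i'$ be $K_i$ shrunk about its center by the factor $1-\delta$, and let $a_i'$ be the height of its lower side. We take $\delta<\ep/4$ so small that $a_i'<a_{i+1}$ for all~$i$. Define $k$ on each~$K_i$ by transplanting the above map of the square through an affine rescaling. Extend it by the identity to the rest of $[0,1/Q]\times(0,1]$, and then to~$D$ so that it commutes with~$R_{1/Q}$.

Because of this symmetry, replacing $f$ by~$\bar f$ changes the integral in~\eqref{E.circle} by less than~$\ep/2$. Fix~$y$, and consider the contribution to $\int_0^1\bar f(k(s,y))\,ds$ of the $Q$ columns that contain the translates of~$K_i$. Their total width is~$1/n$. There are three cases:
\begin{itemize}
\item If $y\notin[a_i,1-a_i]$, the contribution is zero, since $k$ is the identity there and $\bar f(y)=0$.
\item If $y\in[a_i',1-a_i']$, the horizontal segment in~$K_i'$ is mapped affinely onto a vertical segment that crosses the support of~$\bar f$, so it contributes zero. The remaining part contributes at most~$\delta/n$.
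\item Otherwise the contribution is at most~$1/n$. This case occurs for at most one~$i$.
\end{itemize}
The total is at most $\delta+1/n<\ep/2$, which proves~\eqref{E.circle}.
\end{proof}

\subsection{Orbits that move fast}

We write $\|\alpha\|$ for the distance from~$\alpha$ to the integers. For $r\in(0,1)$ and $n\geq1$, let $\cP(r,n)$ be the set of maps $F\in\cA$ for which there are positive integers $q,N$ and a point $z\in D_{r/4}$ such that
\begin{gather}
\log N>e^{nq}\,,\qquad\|q\alpha(F)\|<\frac1{N\log^7N}\,,\label{E.P1}\\
F^j(z)\in D_r\quad\text{for }0\leq j\leq qN\,,\qquad F^{qN}(z)\notin\overline{D_{r/2}}\,.\label{E.P2}
\end{gather}

\begin{lemma}\label{L.fast}
The set $\cP(r,n)$ is open and dense in~$\cA$.
\end{lemma}

\begin{proof}
Openness is clear. Let $F_0=k_0R_{p/q}k_0^{-1}$, with $p,q$ coprime. We first show that one can write $F_0=kR_{p/q}k^{-1}$ with $k\in\cH$ in such a way that
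\begin{equation}\label{E.k}
k=\id\ \text{ on }\overline{D_b}\,,\qquad k(D_{3b})\subset D_r\,,\qquad k(s_0,2b)\notin\overline{D_{r/2}}
\end{equation}
for some $b\in(0,r/12)$ and $s_0\in q^{-1}\ZZ$.

Let $O$ be the connected component of the origin in the invariant open set $\bigcap_{j=0}^{q-1}F_0^{-j}(D_r)$. The set~$O$ is invariant, and each point of~$\pd O$ has an iterate on~$\pd D_r$. Hence $O$ contains a point $z_1\notin\overline{D_{r/2}}$. Take $b$ so small that $\overline{D_{3b}}\subset O$ and $k_0=\id$ on~$\overline{D_{3b}}$. The open set $O':=k_0^{-1}(O)\setminus\overline{D_b}$ is connected, and the cyclic group generated by~$R_{1/q}$ acts freely on it. On the quotient surface there is a compactly supported Hamiltonian isotopy that takes the class of $(0,2b)$ to that of~$k_0^{-1}(z_1)$. Lifting it, we get a map $k_1\in\cH$, supported in~$O'$ and commuting with~$R_{1/q}$, such that $k_1(s_0,2b)=k_0^{-1}(z_1)$ for some $s_0\in q^{-1}\ZZ$. Then $k:=k_0k_1$ satisfies~\eqref{E.k}.

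Next, fix $g\in\cH$ supported in $\{\frac14<s<\frac34,\ 0<y<3b\}$, with $g(\frac12,b)=(\frac12,2b)$. For a multiple~$L$ of~$q$, let $g_L\in\cH$ be the lift of~$g$ under the covering $(s,y)\mapsto(Ls,y)$ that is the identity near the boundary. It commutes with~$R_{1/q}$, preserves~$D_{3b}$, and satisfies
\[
g_L(s_0,b)=(s_0,b)\,,\qquad g_L\big(s_0+\tfrac1{2L},b\big)=\big(s_0+\tfrac1{2L},2b\big)\,.
\]
For large~$N$ we set
\[
L:=q\lceil\log^7N\rceil\,,\qquad\delta:=\frac1{2LqN}\,,\qquad F:=k\,g_LR_{p/q+\delta}\,g_L^{-1}k^{-1}\,.
\]
The map $g_LR_\delta g_L^{-1}$ is the lift of $gR_{L\delta}g^{-1}$ that is close to the identity. Its $C^j$ distance to the identity is therefore at most $C_jL^{j+1}\delta\leq C_jL^j/N$. Hence $F\to F_0$ in~$C^\infty$ as $N\to\infty$.

For $N$ large, \eqref{E.P1} holds because $\|q\alpha(F)\|=1/(2LN)$. The orbit of the point $z:=(s_0,b)\in D_{r/4}$ stays in $k(D_{3b})\subset D_r$. Moreover, $F^{qN}(z)=k(s_0+\frac1{2L},2b)$, which lies outside $\overline{D_{r/2}}$ for large~$N$. This proves~\eqref{E.P2}.
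\end{proof}

\subsection{A speed limit for analytic maps}

The next lemma is a version of the free disk lemma of~\cite{AFLXZ}, which has a short proof in the class~$\cA$.

\begin{lemma}\label{L.free}
Let $F\in\cA$ and $q\geq1$. If $\Delta\subset D_1$ is an open topological disk with $F^q(\overline\Delta)\cap\overline\Delta=\emptyset$, then $|\Delta|\leq\|q\alpha(F)\|$.
\end{lemma}

\begin{proof}
The hypothesis is open in~$F$, so by approximation and conjugation we can assume that $F=R_\alpha$. Then $0\notin\Delta$ and $\ep:=\|q\alpha\|>0$. A lift $\widetilde\Delta\subset\RR\times(0,1)$ of~$\Delta$ is disjoint from its horizontal translate by~$\ep$. Brouwer's lemma~\cite[Proposition~1.3]{Franks} states that if an orientation-preserving homeomorphism of the plane without fixed points maps an open disk off itself, then so do all its nonzero iterates. Hence $\widetilde\Delta$ injects into $(\RR/\ep\ZZ)\times(0,1)$, which has area~$\ep$.
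\end{proof}

For Lipschitz maps, such an area bound~$\ep$ gives a displacement bound of order~$\sqrt\ep$, as shown in~\cite{AFLXZ}. For analytic maps the bound is almost linear:

\begin{lemma}\label{L.speed}
Let $\rho\in(0,1]$ and $\ep\in(0,\frac12]$. Let $v:\{\zeta\in\CC^2:|\zeta|<\rho\}\to\CC^2$ be holomorphic and real at real points, with $|v|\leq1$. Assume that every closed rectangle $K\subset\{\zeta\in\RR^2:|\zeta|<\rho\}$ that is disjoint from $(\id+v)(K)$ has area at most~$\ep$. Then, for an absolute constant~$C$,
\[
|v(0)|\leq C\rho^{-2}\ep\log^6(1/\ep)\,.
\]
\end{lemma}

\begin{proof}
We can assume that $|v(0)|\geq\ep$. Let $n$ be the least integer with $2^n\ep>1$, and set
\[
d:=\frac\rho{4n}\,,\qquad M_j:=\max\{|v(\zeta)|:\zeta\in\RR^2,\ |\zeta|\leq jd\}\,.
\]
Since $M_n\leq1<2^nM_0$, there is $j<n$ with $M_{j+1}\leq2M_j$. So there is a real point~$\zeta_1$, with $|\zeta_1|\leq\rho/4$, such that $M:=|v(\zeta_1)|\geq|v(0)|$ and $|v|\leq2M$ on the real disk~$\Delta$ of center~$\zeta_1$ and radius~$d$.

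Let $v_n$ be the Taylor polynomial of degree~$n$ of~$v$ at~$\zeta_1$. By Cauchy's estimates, $|v-v_n|\leq2^{-n}\leq M$ on the complex ball of center~$\zeta_1$ and radius~$3\rho/8$. Hence $|\nabla(v-v_n)|\leq CM/\rho$ and $|v_n|\leq3M$ on~$\Delta$. Markov's inequality states that a real polynomial~$P$ of degree at most~$n$ on a segment of length~$\ell$ satisfies $\max|P'|\leq2n^2\ell^{-1}\max|P|$. Applying it to~$v_n$ along chords of~$\Delta$, we obtain
\[
|\nabla v(\zeta)|\leq Cn^3M/\rho\qquad\text{for real }\zeta\text{ with }|\zeta-\zeta_1|\leq d/2\,.
\]
Therefore $|v-v(\zeta_1)|\leq M/2$ on the real disk of center~$\zeta_1$ and radius $\sigma:=c\rho/n^3$, where $c>0$ is an absolute constant.

Let $K$ be the rectangle centered at~$\zeta_1$ whose sides have length $M\sigma/4$ in the direction $e:=v(\zeta_1)/M$ and length~$\sigma$ in the orthogonal direction. It lies in that disk, so $v\cdot e\geq M/2>M\sigma/4$ on~$K$. Thus $K$ is disjoint from its image, and $M\sigma^2/4\leq\ep$. Since $n\leq C\log(1/\ep)$, the lemma follows.
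\end{proof}

In view of Lemmas~\ref{L.measures} and~\ref{L.fast}, the next result completes the proof of Theorem~\ref{T.maps}.

\begin{lemma}
If $F\in\cP(r,n)$ for all rational $r\in(0,1)$ and all $n\geq1$, then $F$ satisfies~{\rm(O2)}.
\end{lemma}

\begin{proof}
Suppose that $G:=hFh^{-1}$ is analytic near~$h(0)$ and that $|h(E)|\leq C_0|E|$, with $C_0\geq1$. Then $G$ extends holomorphically, with some Lipschitz constant $\Lambda\geq1$, to a ball $\mathcal O\subset\CC^2$ centered at~$h(0)$ and of diameter at most~$1$. Fix a rational $r<\frac12$ so small that $h$ is defined on $D_{2r}\cup F(D_{2r})$, that $h(D_{2r})\subset\mathcal O$, and that $hF=Gh$ on~$D_{2r}$. Choose $\rho_0\in(0,1]$ so that, for each $z\in\overline{D_r}$, the complex ball of center~$h(z)$ and radius~$\rho_0$ lies in~$\mathcal O$ and has its real points in~$h(D_{2r})$.

Given a large~$n$, take $q,N,z$ as in~\eqref{E.P1}--\eqref{E.P2}. Set $\rho:=\rho_0\Lambda^{-q}$ and $z_i:=F^{qi}(z)$, and fix $0\leq i<N$. By induction on $j\leq q$, the iterate~$G^j$ is holomorphic on the ball of center~$h(z_i)$ and radius~$\rho$, maps it into the ball of center $h(F^j(z_i))$ and radius $\Lambda^j\rho\leq\rho_0$, and equals $hF^jh^{-1}$ at its real points. In particular, $|G^q-\id|\leq1$ on this ball.

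If a closed real rectangle~$K$ in the ball is disjoint from~$G^q(K)$, we can apply Lemma~\ref{L.free} to $h^{-1}(\operatorname{int}K)$ and get $|K|\leq C_0/(N\log^7N)$. Lemma~\ref{L.speed} then yields
\[
|h(z_{i+1})-h(z_i)|\leq\frac{C\Lambda^{2q}}{N\log N}\,,
\]
with $C$ independent of $i$ and~$n$. Summing over~$i$ and using~\eqref{E.P1}, we obtain
\[
|h(z_N)-h(z_0)|\leq C(\Lambda^2e^{-n})^q\,.
\]
The right-hand side tends to zero as $n\to\infty$. The left-hand side is at least the distance between the disjoint compact sets $h(\overline{D_{r/4}})$ and $h(\overline{D_r}\setminus D_{r/2})$, so we have reached a contradiction.
\end{proof}

\section{Creating obstructing tubes: proof of Proposition~\ref{P.insert}}\label{S.insert}

We first create a small tube whose return map is a rigid rotation, and then perturb this rotation within~$\cA$. The use of such tubes near an elliptic orbit to host other dynamics is a known technique; see~\cite{GT,BT}. We give a direct construction. To pass from maps to fields we use the following local form of a standard suspension result (cf.~\cite{Treschev}).

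\begin{lemma}\label{L.suspension}
Let $\Sigma\subset\Om$ be a disk transverse to $B\in\cX$, with coordinates in which the flux form of~$B$ is a constant multiple of the area form. Let $K$ be a closed round disk in the interior of~$\Sigma$, on which the first return map~$\Pi$ is defined. If $G$ is an area-preserving diffeomorphism supported in~$K$ and $C^1$-close to the identity, there is $B_G\in\cX$, equal to~$B$ outside a short flow box over~$K$, whose return map is $\Pi\circ G$. Moreover, $B_G\to B$ in~$C^j$ as $G\to\id$ in~$C^{j+1}$.
\end{lemma}

\begin{proof}
In a flow box $\Sigma\times[0,t_0]$ we have $B=\pd_t$, and the volume is a constant multiple of $du\,dv\,dt$. The map $G:(u,v)\mapsto(u',v')$ has a generating function~$S$ supported in~$K$, that is,
\begin{equation}\label{E.generating}
u'=u+\pd_2S(u,v')\,,\qquad v=v'+\pd_1S(u,v')\,,
\end{equation}
and $S\to0$ in~$C^{j+2}$ as $G\to\id$ in~$C^{j+1}$. Let $G_t$ be the area-preserving map generated by $\chi(t)S$, where $\chi:[0,t_0]\to[0,1]$ is smooth, vanishes near~$0$ and equals~$1$ near~$t_0$. The field given in the box by $B_G:=\pd_t+(\pd_tG_t)\circ G_t^{-1}$ has the stated properties.
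\end{proof}

Let $B_0$ and~$W$ be as in Proposition~\ref{P.insert}, and fix $j\geq1$. We make finitely many successive perturbations, each of them arbitrarily small in~$C^j$. Let $\Pi$ be the Poincar\'e map of the elliptic orbit, written in Darboux coordinates centered at its fixed point. We work so close to this point that the orbit segments defining~$\Pi$ stay in~$W$.

\subsubsection*{Step 1: an integrable return map}
After a linear area-preserving change of coordinates, $\nabla\Pi(0)$ is a rotation. Composing~$\Pi$ with a small cut-off rotation, by means of Lemma~\ref{L.suspension}, we can assume that its angle is an irrational multiple of~$2\pi$. The Birkhoff normal form then provides Darboux coordinates in which
\[
\Pi^{-1}\circ\Pi_0(z)=z+O(|z|^{j+2})\,,\qquad\Pi_0(s,y):=(s+\beta(y),y)\,,
\]
where $\beta$ is a polynomial. The map $\Pi^{-1}\circ\Pi_0$ has a local generating function $S=O(|z|^{j+3})$ as in~\eqref{E.generating}. If $\chi$ is a cutoff function equal to~$1$ near the origin, then $\chi(\cdot/\delta)S\to0$ in~$C^{j+2}$ as $\delta\to0$. Applying Lemma~\ref{L.suspension} to the map generated by this function, we can assume that $\Pi=\Pi_0$ near the origin.

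\subsubsection*{Step 2: a rigid rotation}
We next arrange that the first return map to some small disk~$D'$ is a rotation. If $\beta$ is constant there is nothing to do. Otherwise, choose a small $y_0>0$ such that $\beta'(y_0)\neq0$ and $\beta(y_0)=p/q$, with $p,q$ coprime. Near the origin,
\[
\Pi=R_{p/q}\circ\Phi_H^1\,,\qquad H(y):=\int_{y_0}^y\Big(\beta(y')-\frac pq\Big)\,dy'\,,
\]
where $\Phi_H^t$ is the Hamiltonian flow of~$H$. Near~$y_0$ we can write $H=\pm\frac12\eta(y)^2$ with $\eta'(y_0)\neq0$. Setting $\xi:=s/\eta'(y)$, we get Darboux coordinates $(\xi,\eta)$ near the point $(s,y)=(0,y_0)$.

Let $H_1$ be a smooth $R_{1/q}$-invariant function, supported near the circle $\{y=y_0\}$, that equals $\pm\frac12\xi^2$ (with the same sign) near that point. For small $\ep>0$, Lemma~\ref{L.suspension} allows us to replace~$\Pi$ by
\[
\Pi_\ep:=R_{p/q}\circ\Phi^1_{H+\ep^2H_1}\,.
\]
The two factors commute, and near $(0,y_0)$ the new Hamiltonian is the harmonic oscillator $\pm\frac12(\eta^2+\ep^2\xi^2)$. A sufficiently small ellipse $D':=\{\eta^2+\ep^2\xi^2\leq c\}$ therefore returns to itself for the first time after $q$ iterates, and the return map is $\Phi^q_{H+\ep^2H_1}$. In linear coordinates that make $D'$ round, this map is a rotation.

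\subsubsection*{Step 3: an obstructing map}
Rescale the coordinates so that $D'$ is the round disk of area~$2$, and let $R_{\alpha_0}$ be its return map. By Theorem~\ref{T.maps} there are obstructing maps~$F$ that tend to~$R_{\alpha_0}$ in~$C^\infty(D)$. Define $G:=R_{-\alpha_0}\circ F$ on~$D$, and
\[
G(s,y):=\big(s+(\alpha(F)-\alpha_0)\chi(y),\,y\big)\qquad\text{for }1\leq y\leq2\,,
\]
where $\alpha(F)-\alpha_0$ is regarded as a small real number, $\chi=1$ near~$1$ and $\chi=0$ for $y\geq\frac32$. The map~$G$ is smooth and area-preserving, and it tends to the identity in~$C^\infty$. A last application of Lemma~\ref{L.suspension} gives a field whose first return map on~$D$ is~$F$. The orbits through~$D$ form an obstructing tube in~$W$. Since $j$ was arbitrary, Proposition~\ref{P.insert} follows.

\section{Rigidity of ergodic weak equilibria: proof of Theorem~\ref{T.rigidity}}\label{S.rigidity}

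Throughout this section, $\lB\in H^1_\loc(V)$ and~$\psi$ are as in Theorem~\ref{T.rigidity}, and $J:=\curl\lB$. The exponent~$2$ in our results comes from the following lemma, which we will apply to a function that is only as integrable as~$J$.

\begin{lemma}\label{L.transport}
Suppose that $u\in L^2_\loc(V)$ and $\Div(u\lB)=f\in L^1_\loc(V)$. Then, for each $t\in\RR$ and almost every~$x$,
\[
u(\psi^t(x))=u(x)+\int_0^tf(\psi^s(x))\,ds\,.
\]
\end{lemma}

\begin{proof}
Let $u_\ep$ be a mollification of~$u$. Since $\nabla\lB$ and~$u$ are both in~$L^2_\loc$ and $\Div\lB=0$, the commutator lemma of DiPerna and Lions~\cite[Lemma~II.1]{DL} gives $\lB\cdot\nabla u_\ep\to f$ in~$L^1_\loc$. Fix a compact set $K\subset V$; its trajectories up to time~$t$ stay in a compact subset of~$V$. By~\eqref{E.flow}, for small~$\ep$ and almost every $x\in K$,
\[
u_\ep(\psi^t(x))=u_\ep(x)+\int_0^t(\lB\cdot\nabla u_\ep)(\psi^s(x))\,ds\,.
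\]
As $\psi$ preserves volume, we can pass to the limit in~$L^1(K)$.
\end{proof}

We first show that the pressure is constant. By the Sobolev embedding, $\lB\in L^6_\loc$. Hence $P:=p-\frac12|\lB|^2$ satisfies $\nabla P=J\times\lB\in L^{3/2}_\loc$, and so $P\in L^3_\loc$. The product rule gives
\[
\Div(P\lB)=\lB\cdot(J\times\lB)=0\,.
\]
By Lemma~\ref{L.transport}, $P$ is invariant under~$\psi$, so it is constant by ergodicity. Thus $J\times\lB=0$, and $J=\lambda\lB$ on the set $\{\lB\neq0\}$ for a measurable function~$\lambda$.

We do not know that $\lambda$ is integrable, because $\lB$ may be small. We therefore write it as the quotient of the functions
\[
w_1:=\frac{J\cdot\lB}{1+|\lB|^2}\in L^2_\loc\,,\qquad w_0:=\frac{|\lB|^2}{1+|\lB|^2}\in H^1_\loc\cap L^\infty\,.
\]
They satisfy $w_1\lB=w_0J$ almost everywhere. By the chain rule,
\[
\lB\cdot\nabla w_0=\kappa w_0\,,\qquad\kappa:=\frac{2\,\lB\cdot(\lB\cdot\nabla\lB)}{|\lB|^2(1+|\lB|^2)}\,,
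\]
where we set $\kappa:=0$ on $\{\lB=0\}$. Note that $|\kappa|\leq2|\nabla\lB|$, so $\kappa\in L^2_\loc$. Since $\Div J=0$ and $\nabla w_0=0$ on $\{\lB=0\}$, we get
\[
\Div(w_0\lB)=\kappa w_0\,,\qquad\Div(w_1\lB)=J\cdot\nabla w_0=\kappa w_1\,.
\]
Both right-hand sides are in~$L^1_\loc$. By Lemma~\ref{L.transport} and Fubini's theorem, along almost every trajectory $w_0$ and~$w_1$ solve the same linear ODE, whose coefficient is locally integrable in time. Hence, for each~$t$ and almost every~$x$,
\[
w_i(\psi^t(x))=w_i(x)\exp\int_0^t\kappa(\psi^s(x))\,ds\,,\qquad i=0,1\,.
\]
The set $\{\lB\neq0\}=\{w_0>0\}$ is therefore invariant. It is not null, because $\psi$ is not the trivial flow, so it has full measure. The quotient $\lambda=w_1/w_0$ is also invariant, so it is constant.

Finally, the equations $\curl\lB=\lambda\lB$ and $\Div\lB=0$ imply $\Delta\lB+\lambda^2\lB=0$, so $\lB$ is analytic. By continuity, \eqref{E.flow} then holds for every~$x$, which completes the proof of Theorem~\ref{T.rigidity}.

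\appendix

\section{Elliptic orbits of braided fields}\label{A.elliptic}

Here $\Om$ is an axisymmetric toroidal domain as in~\cite{EP}. In cylindrical coordinates $(r,\theta,z)$, the set $\cB$ of braided fields consists of the fields $B=B^r\pd_r+B^\theta\pd_\theta+B^z\pd_z$ in~$\cX$ with $B^\theta>0$ on~$\BOm$. The following is an analog of a theorem of Newhouse for maps of closed surfaces~\cite{Newhouse}. The spectral point of view in the proof goes back to Johnson~\cite{Johnson}. This result is not used in the proof of Theorem~\ref{T.main}.

\begin{proposition}
The set $\cE\cap\cB$ is open and dense in~$\cB$ for the $C^1$ topology.
\end{proposition}

\begin{proof}
Elliptic orbits persist under $C^1$-small perturbations, so the set is open. By~\cite[Lemma~2.3 and Section~4]{EP}, which rely on~\cite{PP}, there is a $C^\infty$-dense set of fields $B\in\cB$ whose periodic orbits are dense in~$\BOm$ and whose Poincar\'e map is Morse--Smale on the boundary circle. Suppose that such a field~$B$ has a $C^1$ neighborhood disjoint from~$\cE$.

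Write $\zeta:=(r,z)$, $b:=rB^\theta$ and $Y:=(B^r,B^z)/B^\theta$. The orbits of~$B$ are the solutions $\gamma(\theta)$ of $\gamma'=Y(\gamma,\theta)$, and $\pd_\theta b+\Div_\zeta(bY)=0$. If $\xi$ solves the variational equation along~$\gamma$, it follows that $u:=\sqrt b\,\xi$ solves
\[
u'=\big(\nabla_\zeta Y-\tfrac12\Div_\zeta Y\big)u=:\mathsf JSu\,.
\]
Here $\mathsf J$ is the rotation by a right angle and $S$ is a smooth field of symmetric matrices on~$\BOm$. To each orbit we associate the self-adjoint operator on $L^2(\RR,\CC^2)$, with domain~$H^1$, given by
\[
L_\gamma:=-\mathsf J\frac d{d\theta}-S(\gamma(\theta),\theta)\,.
\]

Let $\gamma$ be an interior periodic orbit of least period~$2\pi n$, and put $\gamma_j(\theta):=\gamma(\theta+2\pi j)$. With a fixed cutoff function~$\chi$ equal to~$1$ near~$0$, define
\[
H(\zeta,\theta):=\frac12\sum_{j=1}^nb(\gamma_j(\theta),\theta)\,|\zeta-\gamma_j(\theta)|^2\,\chi\Big(\frac{|\zeta-\gamma_j(\theta)|}\delta\Big)\,.
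\]
We take $\delta\leq1$ so small that the terms have disjoint supports contained in~$\Om$. The field $Z:=r^{-1}\mathsf J\nabla_\zeta H$, which has no $\theta$-component, belongs to~$\cX$. Its $C^1$ norm is bounded independently of $\gamma$ and~$\delta$, because $|\gamma'|\leq\max|Y|$. The curve~$\gamma$ is an orbit of $B+tZ$, and the corresponding equation for~$u$ is $L_\gamma u=tu$.

By our assumption there is $\ep>0$, independent of~$\gamma$, such that the monodromy of this equation is not elliptic for any $|t|<\ep$. By Floquet theory~\cite[Chapter~12]{Weidmann}, the spectrum of~$L_\gamma$ is the closure of the set of real~$t$ for which the monodromy is elliptic. Hence
\[
\|L_\gamma u\|_{L^2}\geq\ep\|u\|_{L^2}\qquad\text{for all }u\in C_c^\infty(\RR,\CC^2)\,.
\]
Since interior periodic orbits are dense, this inequality holds for every orbit in~$\BOm$, and it extends to all $u\in H^1$.

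Now take a nonperiodic orbit~$\gamma$ on~$\pd\Om$. It joins a repelling cycle of the boundary flow to an attracting one, and both are hyperbolic. A nonzero solution of the variational equation that is tangent to the boundary therefore decays exponentially as $\theta\to\pm\infty$. This gives a nonzero $u\in H^1$ with $L_\gamma u=0$, which is a contradiction.
\end{proof}

\end{document}
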